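\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Strata with algebraic cohomology]{Strata of holomorphic differentials with algebraic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every genus and for all but three signatures, which components of the multi-scale compactifications of the strata of holomorphic differentials have the Chow--K\"unneth generation property. They are the hyperelliptic components and the components of genus $g\le 4$ with at most $6-g$ zeros. All the others carry cohomology that is not of Hodge type $(p,p)$. In particular, the property holds for $\oH(2,1,1)$ and for all genus four strata with at most two zeros, and it fails for $\oH(1,1,1,1)$. The signatures left open are $(4,1,1)$, $(3,2,1)$ and $(5,3)$.
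\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu=(m_1,\dots,m_n)$ be a partition of $2g-2$ into positive integers. The stratum $\cH(\mu)$ parameterizes smooth curves of genus $g$ with a holomorphic differential, taken up to scale, whose zeros are labeled and have orders $m_1,\dots,m_n$. Its connected components were found by Kontsevich and Zorich \cite{KZ}; see \cite{Bo13} for labeled zeros. The strata with $\mu=(2g-2)$ or $(g-1,g-1)$ have a hyperelliptic component. For $g\ge4$ there are two non-hyperelliptic components, distinguished by spin parity, if all $m_i$ are even, and there is one otherwise. The moduli space of multi-scale differentials $\oH(\mu)$ of \cite{BCGGM} is a smooth proper Deligne--Mumford stack compactifying $\cH(\mu)$.

We ask when the cohomology of $\oH(\mu)$ is spanned by algebraic cycles. A sufficient condition is the Chow--K\"unneth generation property (CKgP), used by Canning and Larson \cite{CL} for moduli of curves. Devkota and Lee \cite{DL} proved it for $\mu=(4)$, $(2,2)$ and $(3,1)$. They left open the other two signatures of genus three, noting that the property holds for them once two simple zeros are made unordered. Meromorphic strata of genus zero and one are studied in \cite{D0,D1}.

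In the opposite direction, Devkota and Grushevsky \cite{DG} showed that $H^3(\oH(\mu))\neq0$ when some $m_i\ge9$, and they found odd cohomology on most holomorphic strata of genus $g\ge6$. Their results apply to the union of the components of a stratum. They expect that, possibly with larger bounds, each non-hyperelliptic component behaves in the same way.

\medskip
\noindent\textbf{Convention:} We work over $\bC$. Chow groups and cohomology have rational coefficients, so we pass freely between a Deligne--Mumford stack and its coarse space.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $X$ be a connected component of $\oH(\mu)$, where $\mu$ is a partition of $2g-2$ into $n$ positive parts, different from $(4,1,1)$, $(3,2,1)$ and $(5,3)$. The following are equivalent.
\begin{enumerate}
\item $X$ has the CKgP.
\item The cycle class map $CH^*(X)\to H^*(X)$ is an isomorphism.
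\item $H^{p,q}(X)=0$ for all $p\ne q$.
\item $X$ is hyperelliptic, or $g\le4$ and $g+n\le6$.
\end{enumerate}
\end{theorem}

Thus the CKgP holds for every component of
\[
\oH(2,1,1),\quad \oH(6),\quad \oH(5,1),\quad \oH(4,2),\quad \oH(3,3),
\]
as well as for the three strata of \cite{DL}. Our proof does not use \cite{DL}. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold for every smooth proper Deligne--Mumford stack. We prove $(3)\Rightarrow(4)$ in the following sharper form.

\begin{theorem}\label{thm:neg}\leavevmode
\begin{enumerate}
\item In genus three, $H^{5,3}(\oH(1,1,1,1))\ne0$.
\item In genus four, both components of $\oH(2,2,2)$ have odd cohomology, and every stratum with $n\ge4$ has $H^{p+2,p}\neq0$ for some $p$.
\item If $g\ge5$ and $\mu\ne(5,3)$, then every non-hyperelliptic component of $\oH(\mu)$ has odd cohomology.
\end{enumerate}
\end{theorem}

Genus three is therefore settled: the principal stratum is the only one without the CKgP. The obstruction is the $2$-form of a K3 surface. Exchanging two zeros changes its sign, in agreement with the observation of Devkota and Lee recalled above.

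\begin{remark}
We do not decide the three excluded signatures. For $(5,3)$ a proof that treats the boundary strata one at a time cannot succeed, since $\oH(8)$ is a boundary divisor. We also do not address whether the Chow rings in the new cases are generated by boundary strata, as is shown in \cite{DL} for the three strata treated there.
\end{remark}

\subsection{Idea of the proof and outline of the paper}

To disprove the CKgP we push cohomology forward from the boundary, as in \cite{DG}. That paper starts from residueless strata of genus one. We start from strata of genus zero with residue conditions, among which elliptic curves and K3 surfaces appear much earlier.

To prove the CKgP we stratify by vertical nodes only, so that the building blocks are moduli spaces of differentials on nodal curves. Most of them are covered by one induction. Its main tool writes a differential on $y^2=f(x)$ as a multiple of $M+Ry$, and recovers $f$ from $M$, $R$ and the norm $M^2-R^2f$. The conditions on $M$ turn out to be linear.

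\begin{itemize}
\item Section~\ref{sec:back} recalls the compactification and the CKgP.
\item Section~\ref{sec:arr} treats the hyperelliptic components and one boundary divisor in genus four.
\item Sections~\ref{sec:zero} and~\ref{sec:neg} describe the relevant genus zero strata and prove Theorem~\ref{thm:neg}.
\item Sections~\ref{sec:nodal} and~\ref{sec:exc} prove the CKgP for the building blocks.
\item Section~\ref{sec:final} assembles them and finishes the proof of Theorem~\ref{thm:main}.
\end{itemize}

\section{Background}\label{sec:back}

\subsection{Multi-scale compactification}

We refer to \cite{BCGGM} and \cite[\S4]{CMZ} for details. A \emph{type} consists of a genus $h$, a tuple $\nu$ of $N\ge1$ non-negative integers, and tuples $B_1,\dots,B_j$ of negative integers, called \emph{blocks}. We write
\[
\cH_h(\nu\mid B_1\mid\dots\mid B_j)
\]
for the projectivized stratum of differentials with labeled points of these orders, such that the residues in each block sum to zero. Marked points of order $0$ are called \emph{regular}, and marked points of odd order are called \emph{odd}. The \emph{degree} of a block is its total pole order. Without simple poles, the stratum has pure dimension
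\begin{equation}\label{eq:dim}
2h-2+N+\textstyle\sum_i(|B_i|-1).
\end{equation}

Let $\cV_h(\nu\mid B_1\mid\dots\mid B_j)$ be defined in the same way for stable pointed curves $C$, the differential being a meromorphic section of $\omega_C$ with the prescribed divisor. If there are no simple poles, or only one block, this is the open part of the smooth compactification $\oH_h(\nu\mid B_1\mid\dots\mid B_j)$ where all nodes are horizontal.

At a point $p$ of order $m$, a differential has a leading coefficient $c_p\in(T_p^*)^{\otimes(m+1)}$. A point of $\oH(\mu)$ is given by a level graph $\Gamma$, differentials on its vertices, and prong-matchings, modulo the level rotation torus. A vertical edge $e$ joins a point $e^+$ of order $\kappa_e-1$ to a point $e^-$ of order $-\kappa_e-1$. A prong-matching at $e$ is an element $\sigma_e\in T^*_{e^+}\otimes T^*_{e^-}$ with
\begin{equation}\label{eq:prong}
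\sigma_e^{\kappa_e}=-c_{e^+}/c_{e^-}.
\end{equation}
The global residue condition requires that, for each level $L$ and each connected component $Y$ of $\Gamma_{>L}$, the residues at the edges from $Y$ to level $L$ sum to zero.

If $p$ and $q$ are odd points, then $c_p/c_q$ trivializes the square of a line bundle. Its square roots form an \'etale double cover of $\cV$. The next lemma is the classical argument on gluing theta characteristics at a node, cf.\ \cite{Ha}.

\begin{lemma}\label{lem:parity}
Consider a type without simple poles or with one block. If $p$ and $q$ are its only odd points, then this double cover is trivial.
\end{lemma}

\begin{proof}
Since $\cV$ is smooth, it suffices to find a section over a dense open set of smooth curves. Write $\operatorname{div}\omega=2E-p-q$. Riemann--Roch gives $h^0(E)-h^0(E-p-q)=1$. Choose $\phi\in H^0(E)\setminus H^0(E-p-q)$, with values $\phi_p,\phi_q$ in the fibers of $\mathcal O(E)$. The residue theorem for $\phi^2\omega$ gives $\phi_p^2c_p+\phi_q^2c_q=0$. So $\phi_q/\phi_p$ is a square root of $-c_p/c_q$, and it does not depend on $\phi$.
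\end{proof}

\subsection{Boundary divisors}

The following is a form of the pushforward argument of \cite{DG}.

\begin{lemma}\label{lem:gysin}
Let $X$ be a compactified stratum with residue conditions. Let $i\colon D_\Gamma\to X$ be a vertical boundary divisor whose graph has two vertices, joined by one edge or by two edges with coprime enhancements. Let $Z$ and $Z'$ be the compactified strata of the two vertices, in either order. Let $Z_0'$ be an $\Aut\Gamma$-stable component of $Z'$ of positive dimension. Then $\alpha\mapsto i_*(\alpha\otimes1_{Z'_0})$ is an injection
\[
H^{p,q}(Z)^{\Aut\Gamma}\hookrightarrow H^{p+1,q+1}(X).
\]
\end{lemma}

\begin{proof}
There is one equivalence class of prong-matchings, so the coarse space of $D_\Gamma$ is $(Z\times Z')/\Aut\Gamma$. The divisor $D_\Gamma$ is smooth \cite{CMZ}, so $i^*i_*$ is multiplication by the class of its normal bundle $\mathcal N$. By \cite[\S7]{CMZ}, the class $-c_1(\mathcal N)$ is a positive multiple of $\psi_{e^+}+\psi_{e^-}$ plus an effective boundary divisor.

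Choose a complete curve $C\subset Z'_0$ meeting the interior. A $\psi$-class has positive degree on any complete curve meeting the interior of the moduli space of pointed curves \cite[Theorem 0.4]{Ke}. Hence $\mathcal N$ has negative degree on $\{z\}\times C$ for all $z\in Z$. Restricting $i^*i_*(\alpha\otimes1)$ to $Z\times C$ and integrating along $C$ therefore multiplies $\alpha$ by a non-zero number on each component of $Z$.
\end{proof}

\subsection{Chow--K\"unneth generation property}

A stack $X$ has the CKgP if $CH_*(X)\otimes CH_*(Y)\to CH_*(X\times Y)$ is surjective for all $Y$ of finite type stratified by quotient stacks. We use the following facts, often without comment.
\begin{enumerate}
\item[(P1)] The CKgP passes to open substacks, to products, to images under proper surjections, and from the strata of a finite stratification to the whole. It holds for an affine bundle if and only if it holds for the base, and for a stack if and only if it holds for the coarse space \cite[\S3]{CL}.
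\item[(P2)] For a smooth proper Deligne--Mumford stack, the CKgP implies that the cycle class map is an isomorphism \cite[Lemma 3.11]{CL}. The spaces $\overline{\mathcal M}_{0,m}$, and $\overline{\mathcal M}_{1,m}$ for $m\le10$, have the CKgP \cite{CL}.
\item[(P3)] A torsor under a torus has the CKgP if and only if its base does. If $X$ has the CKgP, so does $[X/G]$ for any linear algebraic group $G$.
\item[(P4)] A variety whose components are unirational of dimension at most two has the CKgP.
\end{enumerate}
For (P3), the Chow groups of a $\bC^*$-torsor are those of the base modulo a first Chern class, and one argues by descending induction on the dimension of cycles. For general $G$, pass from a maximal torus to a Borel subgroup and then to $G$, using (P1). For (P4), each component is a proper image of an open subset of a smooth projective rational variety of dimension at most two.

\section{Arrangements and hyperelliptic components}\label{sec:arr}

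\begin{lemma}\label{lem:ext}
Let $U$ be the complement of a simple normal crossing divisor in a smooth projective variety $Y$, all of whose open strata have the CKgP. Let $U\to\cH$ be a morphism to a stratum of holomorphic or meromorphic differentials. Then $U$ has a smooth compactification $Y'$ with the CKgP on which this morphism extends to the coarse space of $\oH$.
\end{lemma}

\begin{proof}
Near a point $y\in Y$, after taking roots of the boundary coordinates, the family of pointed curves extends to a stable family \cite{dJO,Mo}. Choose a local generator $\omega$ of the line of differentials. Near a general point of a component $v$ of the fiber over $y$, it has zeros and poles only over the boundary. So it is a monomial $\tau_v$ in the boundary coordinates times a generator of the dualizing sheaf.

The ratios $\tau_v/\tau_w$ define finitely many rational linear functions on the cones of the boundary complex. Choose a smooth subdivision on whose cones none of them changes sign, and let $Y'\to Y$ be the corresponding modification. The strata of $Y'$ are torus torsors over those of $Y$, so $Y'$ has the CKgP.

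At a point $y'\in Y'$, each $\tau_v/\tau_w$ has a well-defined value in $\bP^1$. These values and the limits of the $\omega/\tau_v$ determine the level graph and the twisted differential of any limit in $\oH$ along a sequence tending to $y'$. Only finitely many prong-matchings are possible. The closure of the graph of $U\to\oH$ is thus finite and birational over $Y'$, hence isomorphic to it.
\end{proof}

The next result is contained in \cite{DL} for genus three, where it is also derived from the branch points.

\begin{proposition}\label{prop:hyp}
Every hyperelliptic component of $\oH(\mu)$ has the CKgP.
\end{proposition}

\begin{proof}
Consider the curves $y^2=x(x-1)\prod(x-x_i)$, with right side of degree $2g+1$ or $2g+2$, and the differential $dx/y$. They form a family over some $M_{0,m}$ that surjects onto the open component. Apply Lemma~\ref{lem:ext} with $Y=\overline M_{0,m}$.
\end{proof}

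For $g=4$ and $n\le2$, let $D_{3,3}\subset\oH(\mu)$ be the divisor with top level $\oH(2,2)$ and bottom level $\oH_0(\mu\mid-4,-4)$, joined by two edges of enhancement $3$.

\begin{proposition}\label{prop:D33}
The divisor $D_{3,3}$ has the CKgP.
\end{proposition}

\begin{proof}
Once the edges are labeled, $D_{3,3}$ is finite over the product of its two levels. By \eqref{eq:prong}, over the interior it is a triple cover that splits after taking a cube root of $c_p/c_q$ on each level, where $p,q$ are the two nodes. It suffices to dominate each component of each level by a variety $U$ as in Lemma~\ref{lem:ext} on which this cube root exists. Indeed, the resulting maps $U_1\times U_2\to D_{3,3}$ then extend to $Y_1'\times Y_2'$ by finiteness and normality, and together they are surjective.

On the bottom level, put the poles at $0,\infty$ and one zero at $1$, and take a cube root of the position of the other zero, if any. Then $U$ is a point or a rational curve. On the hyperelliptic component of the top level, the involution provides the cube root.

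For the odd component we use Looijenga's description \cite{Lo}. Identify the smooth locus of a nodal plane cubic $\Sigma$ with $\bC^*$, so that collinear triples have product $1$. Let $U$ be the open subset of the torus $\{t^3t_1\cdots t_6=1\}$ where
\[
t_i\ne t_j,\qquad t_it_jt_k\ne1,\qquad t_1\cdots t_6\ne1
\]
for distinct indices. Blowing up $t_1,\dots,t_6$ gives a smooth cubic surface with hyperplane section $\Sigma$, and $t$ is a flex of this section. The surface has an equation $wz^2+Qz+R=0$, with $Q,R$ forms in $x,y,w$ such that
\[
Q|_{w=0}=xy,\qquad R|_{w=0}=\alpha x^3+\beta y^3,\qquad\alpha\beta\ne0.
\]
No line of the surface passes through the node of $\Sigma$, so the quartic $Q^2=4wR$ is smooth. It has the bitangent $w=0$. A general quartic with a bitangent can be written in this form, so $U$ dominates the odd component. Up to cubes, $c_p/c_q=(\beta/\alpha)^2$. The flexes of $\Sigma$ satisfy $(x/y)^3=-\beta/\alpha$, so $t$ gives the cube root.

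Finally, $U$ is the complement of a toric arrangement. Let $Y$ be its projective wonderful model \cite{DCG}. Each open stratum of $Y$ is open in a tower of projective bundles over a torus, and so has the CKgP.
\end{proof}

\section{Strata of differentials in genus 0}\label{sec:zero}

\subsection{Plane cubics and quartic surfaces}

For non-zero integers $a=(a_1,\dots,a_k)$ with sum $2$, define subvarieties of $\bP^{k-1}$ by
\[
Y(a)=\Big\{\sum a_iz_i=0,\ \sum_i a_i\prod_{j\ne i}z_j=0\Big\},\qquad
Z(a)=\Big\{\sum a_iz_i=0,\ \sum a_iz_i^3=0\Big\}.
\]
The differential $z^{-2}\prod(z-z_i)^{a_i}dz$ has double poles at $0$ and $\infty$. Its residues there vanish exactly when $\sum a_i/z_i=\sum a_iz_i=0$. So the stratum with these orders and two residue conditions is open in $Y(a)$.

Similarly, $\prod(z-z_i)^{a_i}dz$ has a pole of order $4$ at $\infty$. After translating so that $\sum a_iz_i=0$, its residue there is $\frac13\sum a_iz_i^3$. So the locus where this residue vanishes is open in $Z(a)$.

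The varieties $Y(a)$ are classical, see e.g.\ \cite{HV}. Several of the curves below are isoresidual curves in the sense of \cite{CGPT}.

\begin{lemma}\label{lem:YZ}
For $k=4$, the plane cubics $Y(a)$ and $Z(a)$ are smooth if and only if $\sum\pm a_i\ne0$ for all choices of signs. For $k=5$, the quartic surface $Y(a)$ has only nodes, so it is birational to a K3 surface.
\end{lemma}

\begin{proof}
A point of $Z(a)$, or a point of $Y(a)$ with non-zero coordinates, is singular exactly when all $z_i^2$ are equal. Near such a point $z_i=\epsilon_i=\pm1$ of $Y(a)$, put $z_i=\epsilon_ie^{t_i}$. The tangent cone is the quadric $\sum a_i\epsilon_it_i^2$ on $\{\sum a_i\epsilon_it_i=0\}/\bC(1,\dots,1)$, which is non-degenerate.

At any other point of $Y(a)$ at least two coordinates vanish, and the vanishing ones are part of a local coordinate system on the hyperplane. If only $z_1,z_2$ vanish, the second equation has linear term proportional to $a_1z_2+a_2z_1$. If $z_1,z_2,z_3$ vanish, then $k=5$ and the tangent cone is the non-degenerate quadric $a_1z_2z_3+a_2z_1z_3+a_3z_1z_2$.
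\end{proof}

\subsection{Three strata with a single zero}

By the \emph{swap} of a block with two poles of equal order we mean the exchange of their labels.

\begin{proposition}\label{prop:three}
Modulo the swaps of all blocks $(-2,-2)$, each of the curves
\[
\cH_0(7\mid-2,-2\mid-3,-2),\quad \cH_0(8\mid-2,-2\mid-4,-2),\quad \cH_0(8\mid-2\mid-2,-2\mid-2,-2)
\]
has a component of geometric genus one.
\end{proposition}

\begin{proof}
In each case we find a plane curve of genus one on which the residue conditions hold. Marked points collide only along rational curves in that plane, so its general point lies in the stratum.

In the first two cases write $\omega=(z-1)^m z^{-2}(z^2-sz+r)^{-2}dz$, with $m=7$ or $8$. The condition is that the residues at $0$ and $\infty$ sum to zero. For $m=7$ it reads
\[
7r-2s=r^3(3s^2-14s+21-2r).
\]
The discriminant of this quadratic in $s$ is $4(r-1)^4(6r^3+10r^2+4r+1)$. The cubic factor has discriminant $-588$, so the genus is one.

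For $m=8$ the condition reads
\[
s-4r=r^3(2s^3-12s^2+28s-28-3sr+8r).
\]
Substitute $s=2+(r-1)w/r$ and divide by $(r-1)^3/r$. This gives
\[
(2-3w)r^2+2(w^3-w+1)r-w=0.
\]
The discriminant in $r$ is $4(w-1)^2(w^4+2w^3+w^2+2w+1)$. The quartic factor has four distinct roots, given by $w+w^{-1}=-1\pm\sqrt2$, so the genus is one.

In the third case take
\[
\omega=\frac{z^8\,dz}{A_+^2A_-^2},\qquad A_\pm=z^2+t-1\pm s(z-1).
\]
The double pole at $\infty$ has no residue, and $(s,t)$ are birational coordinates on the space of differentials with this property, modulo the two swaps. Put $y=z-1$ and $u=y+2+t/y$. Then $\omega=(y+1)^8y^{-4}(u^2-s^2)^{-2}dy$, and the two blocks are the fibers $u=\pm s$.

The trace of $y^{j-1}dy$ to the $u$-line is $U_j\,du$, where $U_j=(y^j-t^jy^{-j})/(y-ty^{-1})$. So the trace of $\omega$ is $F(u)(u^2-s^2)^{-2}du$, where
\[
F=U_5+8U_4+(28-t^{-3})U_3+(56-8t^{-2})U_2+70-28t^{-1}=u^4+F_2u^2+F_1u+F_0,
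\]
\[
t^3F_2=-(t-1)^2(3t^2+2t+1),\qquad t^3F_0=(t-1)^4(t-4).
\]
The residue at $u=s$ vanishes when $sF'(s)=F(s)$, that is, when $3s^4+F_2s^2=F_0$. With $s=(t-1)\sigma$ this becomes
\[
3t^3\sigma^4-(3t^2+2t+1)\sigma^2=t-4.
\]
As an equation in $\lambda=\sigma^2$ it has discriminant $(t-1)^2(21t^2+6t+1)$, so it defines a rational curve. On that curve $\lambda$ has a simple zero over $t=4$, two simple zeros over $t=\infty$, and a triple pole over $t=0$. The double cover $\sigma^2=\lambda$ therefore has four branch points.
\end{proof}

\section{Strata with non-algebraic cohomology}\label{sec:neg}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Consider a compactified stratum with a block
\[
(-2),\quad(-4),\quad(-2,-2),\quad(-4,-2)\quad\text{or}\quad(-3,-2).
\]
Attach to the poles of this block a top vertex in, respectively,
\[
\oH(0),\quad\oH(2),\quad\oH(0,0),\quad\oH(2,0)\quad\text{or}\quad\oH(1,1,0).
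\]
In the last case one simple zero stays as a marked point. The result is a boundary divisor in a stratum with one block fewer, because the global residue condition reproduces the condition on the block.

By Lemma~\ref{lem:gysin}, this operation is injective on cohomology, provided that for the block $(-2,-2)$ we restrict to classes invariant under its swap. It commutes with the swaps of the other blocks. Suppose now that a compactified genus zero stratum with $j$ blocks has a non-zero holomorphic $p$-form, invariant under the swaps of its blocks $(-2,-2)$. Removing the blocks one by one gives a non-zero class in $H^{p+j,j}$ of a holomorphic stratum.

If $p>0$, this class vanishes on any hyperelliptic component, by Proposition~\ref{prop:hyp}. If all orders are even, then all enhancements are odd, and the spin parity is the sum of the parities of the vertices \cite{Wo}. The genus zero vertex is even and each attached vertex is odd. So the class lives on the component of parity $j$.

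Holomorphic forms are birational invariants of proper varieties with quotient singularities. Lemma~\ref{lem:YZ} and Proposition~\ref{prop:three} therefore give the following table, in which $(a,b)$ is $(6,2)$ or $(4,4)$. The cubics in it are smooth because the integers $a_i/2$ have odd sum.
\[
\begin{array}{l|l|l|l}
\text{genus zero type}&\text{model}&\text{component}&\text{class in}\\ \hline
(1,1,1,1\mid-2\mid-2\mid-2)&Y(1,1,1,1,-2)&\oH(1,1,1,1)&H^{5,3}\\
(2,2,1,1\mid-2\mid-2\mid-4)&Y(2,2,1,1,-4)&\oH(2,2,1,1)&H^{5,3}\\
(2,2,2\mid-2\mid-2\mid-4)&Y(2,2,2,-4)&\oH(2,2,2)^{\rm odd}&H^{4,3}\\
(2,2,2\mid-4\mid-4)&Z(2,2,2,-4)&\oH(2,2,2)^{\rm even}&H^{3,2}\\
(a,b\mid-2\mid-2\mid-4,-2)&Y(a,b,-4,-2)&\oH(a,b)^{\rm odd}&H^{4,3}\\
(a,b\mid-4\mid-4,-2)&Z(a,b,-4,-2)&\oH(a,b)^{\rm even}&H^{3,2}\\
(7\mid-2,-2\mid-3,-2)&\text{Prop.~\ref{prop:three}}&\oH(7,1)&H^{3,2}\\
(8\mid-2,-2\mid-4,-2)&\text{Prop.~\ref{prop:three}}&\oH(8)^{\rm even}&H^{3,2}\\
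(8\mid-2\mid-2,-2\mid-2,-2)&\text{Prop.~\ref{prop:three}}&\oH(8)^{\rm odd}&H^{4,3}
\end{array}
\]

For the remaining cases we apply Lemma~\ref{lem:gysin} with the known class on the top level. Attach $\oH_1(\nu\mid-3)$ below one zero of $\oH(1,1,1,1)$, for $\nu=(3)$, $(2,1)$ or $(1,1,1)$. This covers the three genus four strata with $n\ge4$ that are not in the table.

Finally, let $g\ge6$, or let $g=5$ and $n\ge3$. Then $\oH_{g-5}(\mu\mid-10)$ is non-empty \cite{Bo15} and has positive dimension. Attach one of its components below $\oH(8)^{\rm even}$ and below $\oH(8)^{\rm odd}$. This gives odd cohomology on $\oH(\mu)$, on components of both parities if all $m_i$ are even.
\end{proof}

\section{Double covers and strata of differentials on nodal curves}\label{sec:nodal}

For a type with $N$ entries in $\nu$, let $d$ be their sum, $k$ the number of regular points, and $s$ the number of simple poles. Thus $d=2h-2+\sum\deg B_i$.

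\begin{definition}
A type is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $d\le6$ and $2N+d+2s\le10$. If $d=6$ then $s=k=0$. If $d=5$ then $N=1$.
\item[(A2)] After discarding at most one block $(-2)$ and at most one block $(-1,-1)$, at most one block remains.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:adm}
For every admissible type, $\cV$ has the CKgP.
\end{proposition}

\subsection{Differentials on double covers}

Let $h\ge1$ and let $C$ be a nodal curve $y^2=f(x)$, where $f$ is a binary form of degree $2h+2$. Let $\omega$ be a differential on $C$ of a given type. In this subsection the regular points may lie at nodes. Write
\[
\omega=\frac{u\,dx}{Sy},\qquad u=M+Ry,\qquad G=M^2-R^2f,
\]
where $M,R,S$ are binary forms and $\sigma=\deg S$ is minimal. Then $\deg M=h+\sigma-1$ and $\deg R=\sigma-2$.

Fix which poles are ramified and which are conjugate. Each fiber containing poles is assigned a \emph{cost}:
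\[
\begin{array}{l|c}
\text{poles in the fiber}&\text{cost}\\ \hline
\text{one unramified pole of order $b$, or two poles of orders $b>b'$}&b\\
\text{one ramified pole of order }b&\lceil b/2\rceil+1\\
\text{two double poles required to have no residue}&4\\
\text{any other two poles of the same order }b&b+1
\end{array}
\]
Let $\beta$ be the total cost. In the first row the cost equals the order of $S$. In the other rows it is larger.

\begin{lemma}\label{lem:double}
In the moduli stack of such $(C\to\bP^1,\omega)$, the following hold.
\begin{enumerate}
\item[(a)] Suppose there are at most $2h+3$ marked points, and the residue conditions say that certain double poles have no residue. Then the locus $R=0$ has the CKgP, and its components are unirational.
\item[(b)] Suppose $\beta\le5$ and $\beta+k\le h+4$. Suppose also that one of the following holds:
\begin{itemize}
\item there is no residue condition;
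\item the poles lie in at most two fibers, and the only condition is that a double pole, which is the only pole in its fiber, has no residue;
\item the only poles are two conjugate double poles without residue.
\end{itemize}
Then the locus $R\ne0$ has the CKgP.
\end{enumerate}
If $p,q$ are conjugate poles of the same odd order, both conclusions also hold for the double cover given by $\sqrt{c_p/c_q}$.
\end{lemma}

\begin{proof}
By (P3) we may work with the forms themselves, and with a coordinate $x$.

(a) Stratify by which marked points are conjugate and which zeros are ramified. The positions $x_j$ of the fibers with marked points determine $M$ and $S$ up to scalars. In each such fiber choose the coordinate $y_j$ of one marked point, with $y_j=0$ for a ramified zero or pole. This imposes $f(x_j)=y_j^2$. A ramified pole has no residue. An unramified double pole is conjugate to another one, and the vanishing of their residues prescribes $f'(x_j)$.

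These are at most $2h+3$ interpolation conditions on $f$, so they are independent. All other conditions are open. Each stratum is thus a quotient of an open subset of an affine bundle over a product of affine lines and tori. Moreover $c_p/c_q=-1$.

(b) Stratify by which marked points are conjugate, by the multiplicities of the roots of $R$, and by which marked points lie over these roots. The divisor of $G$ is the pushforward of that of $u$. So on each stratum the roots of $R$, $S$ and $G$ have fixed multiplicities, and all roots of $G$ lie under marked points. Let $\mathcal B$ be the space of the forms $R,S,G$, with ordered roots, together with the positions $x_j$ of the marked fibers. The pair $(C,\omega)$ is determined by a point of $\mathcal B$ and by $M$, since $f=(M^2-G)/R^2$.

\emph{The base.} Call a point of $\bP^1$ \emph{special} if it is a root of $R$, or if it lies under a pole and is not a root of $G$. A fiber of the second kind is not in the first row of the table. So there are at most $(\sigma-2)+(\beta-\sigma)\le3$ special points, and we place them in $\{0,1,\infty\}$.

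In the second case of the statement, the residue condition is a condition on the trace $2R\,dx/S$. In a coordinate in which the poles lie over $0$ and $\infty$, it says that one coefficient of $R$ vanishes. Thus the roots of $R$ and the images of the poles form a rigid configuration when $\deg R\le2$. If $\deg R=3$, then $\beta=\sigma=5$ and only the roots of $R$ are special. Taking the double pole over $\infty$, the condition is then linear in these roots and the other pole. This last situation does not occur for the types to which we apply the lemma, which all have $\sigma\le4$; we assume $\sigma\le4$ throughout.

After normalizing the special points and this rigid configuration, the other $x_j$ vary freely. Adjoin square roots of $x_j$, of $x_j-1$, and of the leading coefficient of $G$. Each $x_j$ then varies on a conic. We obtain a finite cover $\mathcal B'\to\mathcal B$ that is open in a union of products of rational curves. On $\mathcal B'$ the lowest Taylor coefficient of $G$ at each special point is a square.

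\emph{The local conditions.} Let $x=0$ be a root of $R$ or the position of a marked fiber. Let $\rho$ and $e$ be the orders of $R$ and $G$ there. We need $x^{2\rho}\mid M^2-G$. In a marked fiber we also need the coordinate $y_0$ of one marked point, with $y_0^2=f(0)$.
\begin{itemize}
\item Suppose $\rho=0$, $e>0$, and the fiber has no ramified pole. Then $u$ vanishes at exactly one point of the fiber, where $y=-M/R$. This determines the marked points in the fiber, and there is no condition on $M$.
\item Suppose $e<2\rho$. Then $e$ is even and $M\equiv\pm\sqrt G \pmod{x^{2\rho-e/2}}$. In a marked fiber, $y_0\in\bC$ is arbitrary and prescribes one further coefficient of $M$.
\item In the remaining cases $e\ge2\rho$. Then $x^\rho\mid M$, and the Taylor coefficients satisfy
\[
(M_\rho+R_\rho y_0)(M_\rho-R_\rho y_0)=G_{2\rho}.
\]
So $(M_\rho,y_0)$ lies on a hyperbola isomorphic to $\bC^*$ or on a pair of lines. Its choice prescribes $M$ modulo $x^{\rho+1}$.
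\end{itemize}
Stratify further by the sign in the second case and by the line in the third. At special points and at ramified poles, separate $y_0=0$ from $y_0\ne0$. This fixes the orders of $u$ on the fiber. Over $\mathcal B'$, each local choice now ranges over finitely many points or over an open subset of a line.

For two conjugate double poles without residue, $R$ is constant. The residue condition is $2M'G=MG'$ at $x=0$, which prescribes one more coefficient of $M$.

At each point we have prescribed at most $2\rho$ coefficients of $M$. We add one if the fiber has a ramified pole, or is marked and has $e=0$, and another one for a pair of double poles without residue. The total is at most
\[
2(\sigma-2)+(\beta-\sigma)+k\le h+\sigma=\deg M+1.
\]
So these interpolation conditions are independent, and their solutions form an affine bundle. The remaining requirements are open: $C$ is nodal, it is smooth at the zeros and poles, the marked points are distinct, and the poles required to be unramified are so. This proves the CKgP.

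Finally, if $p,q$ are conjugate poles of equal order, they lie over a special point $x_0$. Then $c_p/c_q=-u(p)^2/G(x_0)$ is a square over $\mathcal B'$.
\end{proof}

We emphasize that part (b) is proved, and will be used, under the standing assumption $\sigma\le4$.

\subsection{Proof of Proposition~\ref{prop:adm}}

We use induction on $N$. By stability, every irreducible component of a curve in $\cV$ contains a point of $\nu$. If $d=0$, then $\cV$ is open in some $\overline{\mathcal M}_{0,m}$ or in $\overline{\mathcal M}_{1,N}$ with $N\le5$. So assume $d>0$. We note that $s\ge2$ implies $d\le4$. The number of marked points is at most $N+(d+2-2h+s)/2\le6-h$, as needed for Lemma~\ref{lem:double}(a).

\subsubsection*{Removing glued curves}
Call a smooth rational component with two nodes, one regular point and no other marked point a \emph{bridge}. Consider decompositions $C=C'\cup C''$ into connected subcurves, of two kinds.

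In the first kind, $C'$ and $C''$ meet in one node. The residue there is non-zero, so some block has poles on both sides. Only one block can be split in this way. Otherwise, by (A2), one split block is $(-1,-1)$ and both sides contain a zero. Then (A1) gives $s=2$ and $d\le2$, whereas the two blocks have total degree at least $6$. On each side, we add the node as a simple pole to the split block.

In the second kind, $C'$ and $C''$ meet in two nodes, no block is split, and neither side is a bridge. On each side, the two nodes form a new block $(-1,-1)$.

Both sides have admissible types. Indeed, the quantity $2N+d+2s$ of one side gains $2$, respectively $4$, from the nodes, and loses at least as much with the other side. Also (A1) rules out two blocks $(-1,-1)$. Matching the residues fixes the relative scale of the two differentials. So the curves with such a decomposition form the image of finitely many finite maps $\cV'\times\cV''\to\cV$. This closed set has the CKgP by induction.

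On its complement we contract the bridges and let the regular points lie at the resulting nodes. This does not change the moduli space. From now on, every component of $C$ contains a zero, $C$ has no separating node, and every separating pair of nodes splits a block.

\subsubsection*{Genus 0}
Here $C=\bP^1$. With one block we get some $M_{0,m}$. With two blocks, one of them is $(-2)$ or $(-1,-1)$. Placing it at $\infty$, respectively at $0$ and $\infty$, the residue condition becomes $\sum m_ix_i=0$, respectively $\prod(-x_i)^{m_i}=1$. So we get a quotient of an open subset of a hyperplane or of a union of tori. With three blocks the type is $(4\mid-2\mid-2\mid-1,-1)$, and the locus lies in the finite set $Y(4,-1,-1)$.

\subsubsection*{Genus 1}
Here $C$ is smooth or a cycle. By (A1) and (A2) there is one block $B$, and possibly another block $(-2)$.

Suppose $B$ has at most two poles. Every component meets $B$, since otherwise its two nodes would split no block. The divisor of degree two with support $B$ is therefore ample, and defines a double cover. The cost of $B$ is at most $\deg B$, and at most $\deg B-1$ if $\deg B\ge4$. The other block costs $2$. By (A1) we have $\sigma\le4$, and $d+k\le5$ unless $d=6$ or $\nu=(4,0,0)$. Hence $\beta+k\le5$ and Lemma~\ref{lem:double} applies, except for the type $(4,0,0\mid-2\mid-2)$.

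For that type use the double cover ramified at the zero. The trace of $\omega$ is the differential of a rational function of degree at most two. It also vanishes to order at least two at the image of the zero. So the trace is zero, and Lemma~\ref{lem:double}(a) applies.

If $B$ has more than two poles, then it is the only block, $k=0$, and $B$ is $(-2,-2,-2)$, $(-2,-2,-1)$ or $(-2,-1,-1)$. For smooth $C$, make the first two poles conjugate. Then $\sigma\le4$ and $\beta\le5$, so Lemma~\ref{lem:double} applies. For a cycle with fixed dual graph, put the nodes of each component at $0$ and $\infty$. The residues match around the cycle exactly when $\prod(-x_i)^{m_i}=1$, so we again get a quotient of an open subset of a union of tori.

\subsubsection*{Genus 2}
The total pole order is at most four, so $\sigma\le4$. There is at most one block, unless the blocks are $(-2\mid-2)$. Where $\omega_C$ is ample, it defines a double cover. We have $\beta\le4$, and $k\le2$ if there are poles. So Lemma~\ref{lem:double} applies.

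Where $\omega_C$ is not ample, there is a rational component with two nodes, and these split a block. Both sides contain a zero, so (A1) forces the type $(4,2\mid-2,-2)$. The rational component carries a multiple of $(z-a)^2z^{-1}(z-1)^{-2}dz$, with the nodes at $0$ and $\infty$. The ratio of its residues there is $-a^2$. The rest of the curve lies in $\cV_1(4\mid-2,-1,-1)$. So this locus is a finite quotient of an open subset of the double cover of $\cV_1(4\mid-2,-1,-1)$ attached to the two simple poles. That cover is trivial by Lemma~\ref{lem:parity}, and we conclude by induction.

\subsubsection*{Genus 3 and 4}
There are no poles, except for one double pole when $h=3$ and $d=6$. No block can be split, so $C$ is $3$-connected. Hence $C$ is a double cover of $\bP^1$ or $\omega_C$ is very ample \cite[Theorem 3.6]{CFHR}. Lemma~\ref{lem:double} covers the first case, so assume the second.

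If $h=3$ and there is no pole, then $C$ is a plane quartic and $\omega$ corresponds to a line. Choose the zeros on the line, and the $k\le2$ regular points off it. The quartic forms with the prescribed restriction to the line, up to a scalar, that vanish at the regular points form a vector bundle over the space of these choices. Our locus is a quotient of an open subset of this bundle.

For the other cases we use the following result of \cite{FT}: a reduced $3$-connected curve with planar singularities that is not a double cover of $\bP^1$ has canonical ring generated in degree one. In genus four such a curve is then arithmetically Gorenstein of codimension two in $\bP^3$. So it is the complete intersection of a quadric $Q$ and a cubic $F$. Take the plane defined by $\omega$ as the plane at infinity.

Let $\Sigma_0$ be the space of tuples $(Q_2,F_3,z_i)$, where the plane conic $Q_2$ and cubic $F_3$ meet exactly at the points $z_i$, with multiplicities $\nu$. Since $N\le2$, the group $GL_3$ has finitely many orbits of tuples $(Q_2,z_i)$. Fix one tuple, and fix the distribution of the multiplicities among the components of the conic. Then $F_3$ ranges over an open subset of a vector space. So $\Sigma_0$ has the CKgP by (P3).

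If $h=4$, the lower order terms of $Q$ and $F$ are subject only to open conditions. Our locus is a quotient of an open subset of the product of $\Sigma_0$ with a vector space.

If $h=3$ and there is a double pole, turn that point into an ordinary cusp. We obtain a canonical curve of genus four on which $\omega$ is a section of the dualizing sheaf. Put the cusp at the origin. Projection from it is the canonical embedding of $C$, so the quadric is smooth there. After subtracting a multiple of $Q$ from $F$, the homogeneous parts are $Q=Q_2+Q_1$ and $F=F_3+F_2$, where $Q_1\ne0$ and $F_2$ has rank one on $\{Q_1=0\}$. The space of such pairs $(Q_1,F_2)$ is an affine bundle over a homogeneous space of $GL_3$. Our locus is a quotient of an open subset of its product with $\Sigma_0$. This completes the induction. \qed

\section{Exceptional strata and prong covers}\label{sec:exc}

\subsection{Strata with further residue conditions}

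\begin{proposition}\label{prop:exc}
The following spaces have the CKgP. In \textup{(ii)} and \textup{(iii)}, $\nu$ is $(6)$, $(5,1)$, $(4,2)$ or $(3,3)$.
\begin{enumerate}
\item[(i)] $\cV_0(\nu\mid-2\mid-2\mid-2)$ for $N\le3$.
\item[(ii)] The quotients by the swap of the last block of
\[
\cV_0(\nu\mid-4\mid-2,-2),\quad\cV_0(\nu\mid-2\mid-2\mid-2,-2),\quad\cV_0(\nu\mid-2,-2\mid-2,-2).
\]
\item[(iii)] $\cV_1(\nu\mid-2\mid-2\mid-2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
All of them have dimension at most two by \eqref{eq:dim}. By (P4) it suffices to show that each component of the locus of smooth curves is unirational.

(i) For $\nu=(2,1,1)$ we get the cubic $Y(2,1,1,-2)$. It is singular by Lemma~\ref{lem:YZ}, so its components are rational. Otherwise the zeros and poles are rigid, and the regular points move freely.

(ii) For $\nu=(6)$ the first two spaces are finite. Otherwise they are given by the cubics $Z(\nu,-2,-2)$ and $Y(\nu,-2,-2)$. The swap is a reflection of the plane. On a smooth cubic it acts non-trivially with a fixed point, so the quotient is rational.

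For the third space write
\[
\omega=\frac{\prod(z-z_i)^{m_i}\,dz}{z^2(z^2-tz+1)^2},\qquad\prod(z-z_i)^{m_i}=\sum_j(-1)^jE_jz^{6-j}.
\]
The residue condition is $2t(E_6-1)=E_5-E_1$. Each component of this hypersurface is either birational to the space of the $z_i$, or a cylinder over a component of $\{\prod z_i^{m_i}=1\}$. Both are rational.

(iii) Map the curve two-to-one to the $x$-line, so that the zeros form the fiber over $\infty$. The trace of $\omega$ is $dF$, where $F$ has at most simple poles, at the images of the unramified poles of $\omega$. So $\deg F\le3$. For $\nu=(6)$ or $(3,3)$ the trace vanishes to order at least three at $\infty$. It is therefore zero, and Lemma~\ref{lem:double}(a) applies.

Let $\nu=(m,6-m)$ with $m=4$ or $5$. Every component has dimension two. It is enough to cover the stratum by finitely many loci which, after a finite cover, inject into rational surfaces. Write the curve as $y^2=f$ with $f$ a monic quartic, and write $\omega=dx/(y\phi)$ with $\phi=P+Qy$. Then $\deg P=m$, $\deg Q=m-2$, and
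\[
P^2-Q^2f=W^2,\qquad dF=-2Q\,dx/W^2,
\]
where $W$ is a cubic whose roots are the images of the poles. The trace has a zero of order $6-m$ at $\infty$.

Suppose $\deg F=3$. Then $\phi$ vanishes at just one of the two points over each root of $W$, so $P$ and $W$ are coprime. From $(P+W)(P-W)=Q^2f$ we get, after scaling $\phi$,
\[
P+W=2f_1a^2,\qquad P-W=2f_2b^2,\qquad f=f_1f_2,\qquad Q=\pm2ab.
\]
Here $f_1,f_2,a,b$ are monic, $a$ and $b$ are coprime, and we may assume $\deg f_1\le\deg f_2$. In particular
\begin{equation}\label{eq:cong}
f_1a^2\equiv W\pmod{b^2},
\end{equation}
and $(f_1,a,b,W)$ determines the differential.

If $m=4$, then $\deg f_1=2\deg b$, so \eqref{eq:cong} determines $f_1$. The remaining data are the scale of $W$ and the trace with its zeros and poles ordered. The latter is a point of $Y(2,1,1,-2)$, whose components are rational.

If $m=5$, then $f_1$ and $b$ are linear. Let $x_1,x_2,x_3$ be the roots of $W$ and $x_0$ the root of $b$. The trace $\sum r_j(x-x_j)^{-2}dx$ satisfies $\sum r_j=\sum r_j(x_0-x_j)^{-2}=0$. These equations are independent, so they determine $a$. Then \eqref{eq:cong} determines $f_1$ and the scale of $W$. So this locus injects into $M_{0,5}$.

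Suppose finally $\deg F\le2$. Then $m=5$ and $\deg F=2$, so the trace has no moduli. Over some point $x_0$, either two poles are conjugate or one pole is ramified. Divide $\phi$ by $(x-x_0)^2$, respectively by $x-x_0$, and factor the quotient as above. In the first case $b=1$, and the data are the scale of $W$ and the root of the linear polynomial $f_1$. In the second case $\deg f_1=2\deg b$, and the data are the scale of $W$ and the point $x_0$.
\end{proof}

\subsection{Strata with four odd points}

For a block $(-3,-3)$ with poles $p,q$, let $\widetilde\cV$ be the double cover of $\cV$ that parameterizes isomorphisms $T_p\to T_q$ carrying $c_p$ to $-c_q$. The swap acts on $\widetilde\cV$ by inverting the isomorphism.

\begin{proposition}\label{prop:cov}
The following spaces have the CKgP. In \textup{(v)} and \textup{(vi)}, $(a,b)$ is $(5,1)$ or $(3,3)$.
\begin{enumerate}
\item[(iv)] For a genus zero type with one block and exactly four odd points, the cover of $\cV$ obtained by taking $\sqrt{c_p/c_q}$ for all pairs of odd points.
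\item[(v)] $\widetilde\cV_1(a,b\mid-3,-3)$.
\item[(vi)] The quotient of $\widetilde\cV_0(a,b\mid-2\mid-3,-3)$ by the swap.
\end{enumerate}
\end{proposition}

\begin{proof}
(iv) On $\bP^1$ with four odd points, each $c_p/c_q$ is a cross-ratio of these points times a square. So the cover splits over the pullback of the conic $\{(\sqrt\lambda,\sqrt{\lambda-1})\}\to M_{0,4}$, and this pullback has the CKgP. With two odd points, $c_p/c_q$ is a square.

Now stratify $\cV$ by dual trees. Each side of a node contains an odd marked point. Hence each component has at most four odd points, counting nodes. Up to sign, $c_p/c_q$ is the product of the corresponding ratios on the components between $p$ and $q$. So we may argue on each component separately.

(v) The genus zero side of a separating node would carry one triple pole and zeros of total order two, which is impossible. So $C$ is smooth or a cycle. Each component contains a zero, and hence a pole. Thus $p+q$ defines a double cover with $\sigma=3$ and $\beta=4$, and Lemma~\ref{lem:double} applies.

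(vi) Write $\omega=(z-z_1)^a(z-z_2)^bz^{-3}(z-1)^{-2}dz$. The isomorphism is the derivative of $z\mapsto\lambda/z$, and the curve is given by
\[
\frac a{1-z_1}+\frac b{1-z_2}=3,\qquad\lambda^2=z_1^az_2^b.
\]
This is a double cover of a line with at most four branch points, so its components have genus at most one. The swap inverts $z_1$, $z_2$ and $\lambda$. It acts non-trivially and fixes the smooth point $(-1,-1,1)$. So the components of the quotient are rational.
\end{proof}

\section{The strata with $g\le4$ and $g+n\le6$}\label{sec:final}

Fix $\mu$ with $g\le4$ and $g+n\le6$.

\subsection{Enumerating the pieces}

Given a point of $\oH(\mu)$, contract all horizontal edges of its level graph. Call the result $\Gamma$ and its vertices \emph{pieces}. The points with a given $\Gamma$ form a locally closed substack $S_\Gamma$.

Let $Y$ be a connected component of some $\Gamma_{\ge L}$. Its \emph{outlets} are its legs and the upper ends of the edges that leave it. Their orders are non-negative and sum to $2g(Y)-2$. In particular $g(Y)\ge1$.

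Each component of the complement of $Y$ contains a leg, on its lowest piece. If it is attached to $Y$ by $j$ edges, it adds at least $j-1$ to the genus. So the number $N(Y)$ of outlets satisfies
\begin{equation}\label{eq:outlets}
g(Y)+N(Y)\le g+n\le6.
\end{equation}
It follows that $Y$ has at most two odd outlets. If $g(Y)=4$, the complement consists of genus zero trees attached by one edge each, so all outlets have positive order.

Let $v$ be a piece on level $L$, and let $\Gamma_v$ be the component of $\Gamma_{\ge L}$ containing it. Group the poles of $v$ into blocks according to the component of $\Gamma_{>L}$ to which they are attached. This defines a type without simple poles, and a space $\cV_v$. The points of $\nu$ are outlets of $\Gamma_v$.

\begin{lemma}\label{lem:types}
The type of $v$ satisfies \textup{(A1)}. If it is not admissible and $\dim\cV_v>0$, then it occurs in Proposition~\ref{prop:exc}. If it has more than two odd points, then it occurs in Proposition~\ref{prop:cov}. If $d=6$, then the components of $\Gamma_{>L}$ have no outlets other than their edges to $v$.
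\end{lemma}

\begin{proof}
We have $d\le2g(\Gamma_v)-2$ and $N\le N(\Gamma_v)$. So (A1) follows from \eqref{eq:outlets} and the remarks after it. If $d=6$, then $g(\Gamma_v)=4$ and all outlets of $\Gamma_v$ lie on $v$. Hence $v$ is the only piece on its level, which gives the last claim.

Next, $v$ has at most one block of odd degree. Suppose that two such blocks came from $Y_1$ and $Y_2$. Each $Y_i$ has genus at least two. So $g(\Gamma_v)=4$, and $\Gamma_v$ becomes a tree when the components of $\Gamma_{>L}$ are contracted. By parity each $Y_i$ has an outlet not attached to $v$, so the branch through $Y_i$ contains an outlet of $\Gamma_v$. With the outlet on $v$ this gives three outlets, contradicting \eqref{eq:outlets}.

If (A2) fails, there are at least three blocks, or two blocks of degree at least three. The total degree is at most $8-2h$. So the degrees are $(2,2,2)$ with $h\le1$, or else $h=0$ and they are
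\[
(2,2,3),\quad(3,4),\quad(2,2,4),\quad(4,4)\quad\text{or}\quad(2,2,2,2).
\]
In the first two of these five cases $N=1$, and \eqref{eq:dim} is not positive. In the last three $N\le2$, and positive dimension requires a block $(-2,-2)$. This leaves the types in (i)--(iii).

Finally, $v$ has at most two odd zeros and at most two odd poles. If it has four odd points, the two odd poles lie in the same block, whose degree is at least six. This leaves the types in (iv)--(vi).
\end{proof}

\subsection{The global residue condition}\label{ssec:grc}

Consider the bipartite graph whose vertices are the level $L$ pieces of $\Gamma_v$ and the components of $\Gamma_{>L}$ inside $\Gamma_v$, with one edge for each block. The global residue condition and the residue theorem say that the residue sums of the blocks form a flow on this graph. If it is a tree, the flow is zero. The conditions are then exactly those defining the spaces $\cV_v$.

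Otherwise a cycle passes through two pieces $v_1,v_2$ and two components of $\Gamma_{>L}$. Then $g(\Gamma_v)\ge3$, and both pieces have $d\ge2$. Since $g\le4$, this happens for at most one $\Gamma_v$. There are two cases.
\begin{itemize}
\item If $g(\Gamma_v)=3$, both pieces have genus zero and two double poles.
\item If $g(\Gamma_v)=4$, they are the only pieces on their level, and each has a single zero. Either the orders are $4$ and $2$, and $v_2$ has genus zero and orders $(2,-2,-2)$. Or both pieces have genus zero and orders $(3,-3,-2)$.
\end{itemize}
In all cases $v_2$ has exactly two poles, with residues $\pm r$, and removing $v_2$ leaves a tree. We divide $S_\Gamma$ into the loci $r=0$ and $r\neq0$.

On the locus $r=0$ the flow is zero, as before. On the locus $r\ne0$, merge the two blocks on the cycle at each of $v_1$ and $v_2$. The new types are admissible and have at most two odd points. The one remaining residue condition determines the scale of the differential on $v_2$ from that on $v_1$. On this locus we regard $v_1\cup v_2$ as a single vertex of $\Gamma$. Its space is open in the product of the two spaces with merged blocks.

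\subsection{Prong-matchings and conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (P2), Theorem~\ref{thm:neg} and Proposition~\ref{prop:hyp}, it remains to prove the CKgP for $g\le4$ and $g+n\le6$. By Proposition~\ref{prop:D33}, it suffices to treat each $S_\Gamma$ not contained in $D_{3,3}$, divided as in \S\ref{ssec:grc}.

Let $\cP$ be the stack of prong-matched twisted differentials of this stratum, with labeled edges. The stratum is the quotient of $\cP$ by the level rotation torus and by $\Aut\Gamma$. Rescaling the vertices separately lifts to an action of a torus $T$ on $\cP$. By (P3), it suffices to prove the CKgP for $\cP/T$, or for its quotient by an automorphism of $\Gamma$ that fixes every vertex.

Up to finite stabilizers, $\cP/T\to\prod\cV_v$ is an \'etale cover with group
\[
K=\operatorname{coker}\Big(\bZ^{V(\Gamma)}\to\bigoplus_e\bZ/\kappa_e\Big).
\]
The characters of $K$ are the flows on $\Gamma$ with values in $\mathbb Q/\bZ$ whose value on each edge $e$ is killed by $\kappa_e$.

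We claim that $2K=0$. Otherwise there is a flow $\chi$ with $2\chi\ne0$, and the support of $2\chi$ contains a cycle on which all $\kappa_e\ge3$. Let $v$ be a highest vertex of this cycle. Then $\Gamma_v$ has two outlets of order at least two. The cycle leaves $\Gamma_v$ and returns, so $g(\Gamma_v)<g$. Hence $g(\Gamma_v)=3$, $g=4$, and both orders equal two. Any further outlet would be a leg or lead to a genus zero tree, and so would have positive order. Thus there is none, and $S_\Gamma\subset D_{3,3}$, contrary to assumption.

The characters of $K$ are therefore generated by the cycles on which all $\kappa_e$ are even. By \eqref{eq:prong}, the double cover attached to such a cycle extracts a square root of $\pm\prod c_p/c_q$. Here $(p,q)$ runs over the pairs of odd points at which the cycle enters and leaves a vertex.

At a piece with only two odd points, $c_p/c_q$ has a square root by Lemma~\ref{lem:parity}. At a vertex $v_1\cup v_2$, the points $p,q$ can lie on different pieces only if both have orders $(3,-3,-2)$, because there are at most two odd outlets. The space of that vertex is then finite, and the square root exists. At the remaining pieces we pass to the covers of Proposition~\ref{prop:cov}.

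Suppose no piece is of type (ii) or (vi). Then $\cP/T$ is the image, under a finite map, of finitely many copies of a product of spaces with the CKgP. This follows from Lemma~\ref{lem:types} and Propositions~\ref{prop:adm}, \ref{prop:exc} and~\ref{prop:cov}.

Suppose finally that a piece $v$ is of type (ii) or (vi). Then $d=6$, and every piece below $v$ has genus zero and one pole. By Lemma~\ref{lem:types}, the last block of $v$ is attached to a component $Y$ that lies in $\oH(0,0)$, respectively $\oH(1,1)$. The other components above $v$ lie in $\oH(0)$, $\oH(0,0)$ or $\oH(2)$.

The two outlets of $Y$ lie on one piece. The limit of the hyperelliptic involutions exchanges them, preserves each piece of $Y$, and negates its differential. It induces an automorphism of $\Gamma$ that acts as the swap on $\cV_v$, and trivially on the coarse spaces of all other pieces.

In case (ii) we have $K=0$. In case (vi) the only cycle with even enhancements is formed by the two edges from $Y$ to $v$. The involution identifies the tangent spaces at their upper ends, carrying one leading coefficient to minus the other. So $\cP/T$ is identified with $\widetilde\cV_v\times\prod_{w\ne v}\cV_w$, compatibly with the swap. In both cases the quotient of $\cP/T$ is the product of the space in (ii) or (vi) with the spaces $\cV_w$ for $w\neq v$. It therefore has the CKgP.
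\end{proof}

\end{document}
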